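# The lune conjecture and the moduli spaces of holomorphic strips on a surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Silva, Robbin and Salamon characterized combinatorially the immersed lunes between two embedded curves in a simply connected surface. They conjectured that the same characterization holds on every oriented surface. We prove this as the index one case of a general theorem: a homotopy class of strips, of any Maslov index, has a holomorphic representative if and only if its domain is nonnegative. For distinct endpoints we also replace the homotopy hypothesis by one linear equation. Finally, if neither curve is a contractible circle, every nonempty moduli space of nonconstant strips is homeomorphic to a Euclidean space.

## 1. Introduction

### Setting

We work under the standing hypothesis of [dSRS]. Thus $\Sigma$ is a connected oriented surface without boundary, not necessarily compact. The curves $\alpha,\beta\subset\Sigma$ are connected smooth one-dimensional submanifolds without boundary, closed as subsets and transverse to each other. Fix $x,y\in\alpha\cap\beta$ and any complex structure $J$ compatible with the orientation.

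A *region* is a component of $\Sigma\setminus(\alpha\cup\beta)$. A *domain from $x$ to $y$* is a locally constant function $w:\Sigma\setminus(\alpha\cup\beta)\to\mathbb Z$ with relatively compact support such that $\partial w=\gamma_\alpha-\gamma_\beta$ for some paths $\gamma_\alpha\subset\alpha$ and $\gamma_\beta\subset\beta$ from $x$ to $y$. Here the coefficient of an oriented edge in $\partial w$ is the value of $w$ on its left minus the value on its right. The two paths need not be homotopic.

Let $m_x,m_y$ be the sums of the four values of $w$ around $x$ and around $y$. The *Euler measure* of $w$ is
$$e(w)=\sum_F w(F)\,e(F),\qquad e(F)=\chi(F)-\tfrac14\#\{\text{corners of }F\},$$
where the sum is over the regions $F$ with $w(F)\neq0$.

Let $\mathbb D=\{|z|\le1,\ \operatorname{Im}z\ge0\}$. A domain is a *trace* if it is the degree function of a smooth map $u:\mathbb D\to\Sigma$ with
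$$u(\mathbb D\cap\mathbb R)\subset\alpha,\quad u(\mathbb D\cap S^1)\subset\beta,\quad u(-1)=x,\quad u(1)=y .$$
Traces correspond bijectively to homotopy classes of such maps, and each has a Viterbo–Maslov index $\mu(w)$. If $u$ is an orientation preserving immersion, it is a *smooth lune*.

A *combinatorial lune* is a trace with $x\ne y$ and $\partial w=A-B$, for embedded arcs $A\subset\alpha$ and $B\subset\beta$ from $x$ to $y$, such that:

- $w\ge0$;
- the intersection index of $A$ and $B$ is $+1$ at $x$ and $-1$ at $y$;
- $w\in\{0,1\}$ near $x$ and $y$.

Let $\mathbb S=\mathbb R+i[0,1]$, with coordinate $z=s+it$, and let $\widehat{\mathbb S}=\mathbb S\cup\{\pm\infty\}$. A *holomorphic strip* is a finite energy $J$-holomorphic map $v:\mathbb S\to\Sigma$ with $v(\mathbb R)\subset\alpha$ and $v(\mathbb R+i)\subset\beta$ that extends continuously by $v(-\infty)=x$, $v(+\infty)=y$. Counting preimages with multiplicity gives a nonnegative trace, the *domain of $v$*.

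Let $\mathcal M(w)$ be the space of strips from $x$ to $y$ with domain $w$, with the topology of uniform convergence. The group $\mathbb R$ acts on it by translation.

### Previous results

De Silva, Robbin and Salamon [dSRS, Theorem 6.7] consider three conditions:

**(i)** $w$ is the trace of a smooth lune;

**(ii)** $w$ is a trace with $w\ge0$ and $\mu(w)=1$;

**(iii)** $w$ is a combinatorial lune.

They prove (i)$\Rightarrow$(ii)$\Leftrightarrow$(iii). They prove (iii)$\Rightarrow$(i) when $\Sigma$ is simply connected, and conjecture it in general [dSRS, Remark 6.10]. The difficulty is that negative multiplicities in the universal cover could be hidden by other sheets. They also show that a lune is determined by its trace (Theorem 6.8), discuss strips of index two (Remark 12.5), and pose the problem of describing the strips of all indices (Section 13).

Bigon counts have since been developed for immersed curves [HHK, AB]. In nice Heegaard diagrams, where the shapes of the regions are restricted, nonnegative index one domains avoiding the basepoints are bigons or rectangles [SW, OSS]. Index formulas for general domains are given in [R, L, Sa]. These results do not give existence for an arbitrary pair of curves. To my knowledge the conjecture has remained open, and the moduli spaces of arbitrary index have not been determined.

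### New results

**Theorem A.** *Let $w$ be a domain from $x$ to $y$.*

1. *$\mathcal M(w)\neq\emptyset$ if and only if $w$ is a trace and $w\ge0$.*
2. *If $x\ne y$ and $w\ge0$, then $e(w)\le\frac14(m_x+m_y)$. Equality holds if and only if $w$ is a trace.*

For $x\ne y$, the domains of holomorphic strips are therefore cut out by the linear conditions $w\ge0$ and $4e(w)=m_x+m_y$. No computation in $\pi_1(\Sigma)$ is needed, in contrast to the algorithm of [dSRS, Remark 6.11]. Part 1 also shows that the lift of a nonnegative trace to the universal cover is nonnegative.

**Corollary B (the lune conjecture).** *On every $\Sigma$, conditions (i), (ii) and (iii) on a domain $w$ are equivalent. They are also equivalent to*

**(iv)** *$w\ge0$, $m_x=m_y=1$ and $e(w)=\frac12$.*

**Theorem C.** *Suppose that neither $\alpha$ nor $\beta$ is a contractible circle. Let $w\neq0$ be a nonnegative trace, of index $\mu$. Then there are homeomorphisms*
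$$\mathcal M(w)\cong\mathbb R^{\mu},\qquad \mathcal M(w)/\mathbb R\cong\mathbb R^{\mu-1}.$$

Theorem C covers every pair of curves to which the main Floer homology theorems of [dSRS, Section 9] apply. Section 7 shows that its hypothesis cannot simply be dropped. We do not determine the topology of $\mathcal M(w)$ when a curve is a contractible circle.

### Methods and credit

Put
$$\delta(w)=\tfrac14(m_x+m_y)-e(w).$$
In Heegaard Floer theory this expression computes the intersection number with the fat diagonal [R, L, Sa]. We straighten $\partial w$ in a hyperbolic metric with cusps at $x$ and $y$. Straightening preserves nonnegativity, and the straightened domain has area $2\pi\delta(w)$. For a nonnegative trace it must therefore vanish.

Comparing hyperbolic area with rotation numbers is in the spirit of Calegari [Ca]. Lemma 4.2 is in the spirit of Guirardel's core of a pair of trees [G]. For Theorem C we treat the difference of two strips as a solution of a linear Riemann–Hilbert problem, a classical device in nonlinear boundary value problems (see [W]).

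## 2. Quoted results

Numbers refer to the arXiv version of [dSRS].

**(F1)** [Theorem 2.4] On $S^2$ every domain is a trace. If $\Sigma\not\cong S^2$ and $\gamma_\alpha,\gamma_\beta$ are homotopic with fixed endpoints, exactly one trace has boundary $\gamma_\alpha-\gamma_\beta$. Since domains with equal boundary differ by a constant, every domain in the plane is a trace.

**(F2)** [Theorem 3.4] Every trace satisfies $\mu(w)=\frac12(m_x+m_y)$.

**(F3)** [Lemma 5.5] A trace from $x$ to $x$ whose boundary loops are noncontractible has index zero.

**(F4)** [Theorem 12.1] Every holomorphic strip of index one is a reparametrization of a smooth lune.

**(F5)** [Theorem 12.2 and Appendix D] A nonconstant holomorphic strip has finitely many critical points, and its derivatives decay exponentially at both ends. Its linearized operator is surjective, of index $\mu\ge1$.

By the implicit function theorem, a nonempty $\mathcal M(w)$ with $w\ne0$ is thus a manifold of dimension $\mu(w)$ without boundary. As usual, elliptic regularity and exponential decay identify the manifold topology with that of uniform convergence.

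We also use boundary regularity [Ch].

**(F6)** If a holomorphic function on a half disc is continuous up to the diameter and maps it into a smooth embedded curve, then it is smooth up to the open diameter.

**Lemma 2.1.** *Every trace satisfies $\delta(w)=0$.*

*Proof.* Choose a metric in which $\alpha$ and $\beta$ are geodesics meeting orthogonally, and let $\Omega$ be its curvature form. Gauss–Bonnet on each region gives $2\pi e(w)=\int w\,\Omega=\int_{\mathbb D}u^*\Omega$.

The tangent lines of $\alpha$ and $\beta$ are parallel along the two sides of $\mathbb D$. By Stokes' theorem, the last integral is therefore the rotation of $T\alpha$ minus the rotation of $T\beta$, measured in an orthonormal trivialization of $u^*T\Sigma$. Since the angles at $x$ and $y$ are equal, this difference is $\pi\mu(w)$ by the definition of the index. So $\mu=2e$, and (F2) gives the claim. ∎

## 3. Branched bigons

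A *branched bigon* from $x$ to $y$ is a continuous map $f:F\to\Sigma$, where $F$ is an oriented closed disc with two marked boundary points, with the following properties.

- The marked points map to $x$ and $y$. The positively oriented boundary arc from the first to the second maps into $\alpha$, and the other arc maps into $\beta$.
- Near each interior point, $f$ is $z\mapsto z^k$, $k\geq 1$, in oriented topological charts.
- Each boundary point is the vertex of a sector neighbourhood $\{0\le r<1,\ \theta_0\le\theta\le\theta_1\}/\{r=0\}$ on which $f$ is $(r,\theta)\mapsto re^{i\theta}$ in a smooth oriented chart of $\Sigma$. The angle $\theta_1-\theta_0>0$ may exceed $2\pi$.

Its domain is the function counting preimages with multiplicity.

**Lemma 3.1.** *If $w$ is the domain of a branched bigon, then $\mathcal M(w)\ne\emptyset$.*

*Proof.* Pull $J$ back to the interior of $F$. Given a boundary point, let $\psi$ be a holomorphic chart centred at its image. For large $N$, a branch of $(\psi\circ f)^{1/N}$ maps a small closed sector neighbourhood homeomorphically onto a closed Jordan domain. The Riemann mapping theorem and Carathéodory's theorem then give a half disc chart. These charts are compatible by Schwarz reflection.

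So $F$ is a compact bordered Riemann surface homeomorphic to a disc. Uniformize it by $\widehat{\mathbb S}$, with the marked points at $\mp\infty$. The resulting map has finite area, and it is smooth up to $\partial\mathbb S$ by (F6). ∎

A *disc domain* is the indicator function $1_D$ of an embedded closed disc $D\subset\Sigma$ whose boundary is $\alpha$ or $\beta$.

**Lemma 3.2.** *Suppose that $w$ is the domain of a branched bigon from $x$ to $y$, or that $x=y$ and $w=0$. Then for every disc domain $1_D$, the sum $w+1_D$ is the domain of a branched bigon from $x$ to $y$.*

*Proof.* Say $\partial D=\alpha$; the other case is the same. If $x=y$ and $w=0$, slit $D$ along a short arc of $\beta$ starting at $x$, and mark the two copies of $x$.

Otherwise choose an unmarked point on the $\alpha$-side of $F$ near which $f$ is an embedding onto a half disc. There are two cases.

- If this half disc and $D$ lie on opposite sides of $\alpha$, glue $D$ to $F$ along a short boundary interval. Its endpoints become sectors of angle $2\pi$.
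- If they lie on the same side, slit both along the same short arc issuing transversally from $\alpha$, and glue the banks crosswise. The tip becomes a simple interior branch point.

In both cases two discs are glued along one boundary interval. The result is a disc, and the induced map is a branched bigon. ∎

## 4. Straightening a nonnegative domain

**Proposition 4.1.** *Let $\Sigma\not\cong S^2$ and $x\ne y$, and let $w\ge0$ be a domain from $x$ to $y$. Then $\delta(w)\ge0$. If $\delta(w)=0$, then $w$ is the domain of a branched bigon plus a sum, possibly empty, of disc domains.*

The proof occupies this section.

### 4.1. Lines in the hyperbolic plane

The Riemann surface $X=\Sigma\setminus\{x,y\}$ is hyperbolic, because $\Sigma\not\cong S^2$. Its complete hyperbolic metric has cusps at $x$ and $y$. Near each of these points it equals $|d\zeta|/(|\zeta|\log(1/|\zeta|))$ in a suitable chart $\zeta$ of $\Sigma$.

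Pull the metric back by a diffeomorphism supported near $x$ and $y$, so that $\alpha$ and $\beta$ are the coordinate axes near the origin of each chart. Their branches at $x$ and $y$ are then geodesic rays. This metric is auxiliary and need not be compatible with $J$. Let $\mathrm{pr}:\mathbb H\to X$ be the universal covering and $G$ its deck group.

Orient all arcs from $x$ to $y$. We can write
$$\partial w=(p+1)A-pA'-(q+1)B+qB',\qquad p,q\ge0,$$
where $A,A'$ are the arcs of $\alpha$ from $x$ to $y$, and $B,B'$ are those of $\beta$. If $\alpha$ is not a circle then $p=0$, and likewise for $\beta$. We discard $A'$ if $p=0$ and $B'$ if $q=0$.

A *line* is a lift to $\mathbb H$ of the interior of one of the remaining arcs. We speak of $\alpha$-lines and $\beta$-lines. The *weight* $\varepsilon_\ell\neq0$ of a line $\ell$ is the coefficient of its arc in $\partial w$. The $\alpha$-lines are properly embedded, pairwise disjoint and locally finite, and so are the $\beta$-lines.

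Each line $\ell$ is geodesic near its ends. It runs from a parabolic fixed point over $x$ to one over $y$. Let $\ell^*$ be the oriented geodesic with the same endpoints. A nontrivial element of $G$ cannot fix two parabolic points, so different lifts of the same arc have different geodesics.

Let $L_\ell$ and $L_\ell^*$ be the indicator functions of the left sides of $\ell$ and $\ell^*$. The curves $\ell,\ell^*$ and the support of $L_\ell-L^*_\ell$ lie in the union of a compact set and two cusp sectors of finite angle. Such a set has finite area, and its $G$-translates form a locally finite family.

Call a point of $\mathbb H$ *generic* if it lies neither over $\alpha\cup\beta$ nor on any $\ell^*$. Put $W=w\circ\mathrm{pr}$. Following a path between generic points $z,z'$ gives
$$W(z')-W(z)=\sum_\ell\varepsilon_\ell\bigl(L_\ell(z')-L_\ell(z)\bigr).\tag{1}$$
Define the straightened function by the locally finite sum
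$$W^*=W+\sum_\ell\varepsilon_\ell\,(L^*_\ell-L_\ell).\tag{2}$$
It satisfies (1) with $W^*,L_\ell^*$ in place of $W,L_\ell$. It is $G$-invariant, so it descends to a function $w^*$ on $X$.

### 4.2. Straightening preserves nonnegativity

A *side* of a line is a component of its complement in $\mathbb H$.

**Lemma 4.2.** *Choose a side $H_\ell$ of every line $\ell$. Suppose that any two chosen sides meet, and that some point lies in all but finitely many of them. Then $\bigcap_\ell H_\ell$ is a nonempty open set.*

*Proof.* The $\alpha$-lines cut $\mathbb H$ into chambers, and the dual graph is a tree. Direct the edge dual to $\ell$ towards $H_\ell$. All but finitely many edges point towards one fixed vertex. So there is no infinite directed ray, and some chamber $R$ is a sink.

No two edges point away from each other, since the corresponding sides meet. Hence every edge points towards $R$. Thus $R$ is the intersection of the chosen sides of the $\alpha$-lines. The components of $\mathbb H\setminus\overline R$ are the unchosen sides of the boundary lines of $R$. In the same way the $\beta$-lines determine a chamber $R'$.

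Suppose $R\cap R'=\emptyset$. Since $R'$ is open and connected, it lies in the unchosen side of a boundary line $\ell$ of $R$. Then $H_\ell$ is open, connected and disjoint from $R'$. So it lies in the unchosen side of a boundary line $n$ of $R'$. This gives $H_\ell\cap H_n=\emptyset$, a contradiction. ∎

For a side $H_\ell$ of $\ell$, let $H_\ell^*$ be the corresponding side (left or right) of $\ell^*$. Then
$$H_\ell^*\cap H_n^*\neq\emptyset\quad\Longrightarrow\quad H_\ell\cap H_n\ne\emptyset.\tag{3}$$
Indeed, seen from a common point, the ideal arcs of $H_\ell^*$ and $H_n^*$ each subtend an angle greater than $\pi$. They therefore share an open arc. Points of $\mathbb H$ close to a point of that arc lie in both $H_\ell$ and $H_n$.

**Lemma 4.3.** *$W^*\ge0$.*

*Proof.* Given a generic point $z$, choose each $H_\ell$ so that $z\in H_\ell^*$. These sides meet pairwise by (3). All but finitely many contain $z$, by local finiteness. Lemma 4.2 gives a generic point $z'$ with $L_\ell(z')=L^*_\ell(z)$ for all $\ell$. By (1) and (2), $W^*(z)=W(z')\ge0$. ∎

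### 4.3. The area

**Lemma 4.4.** $\displaystyle\int_Xw^*\,d\mathrm{Area}=2\pi\,\delta(w)$.

*Proof.* Write $\kappa(C)$ for the total geodesic curvature of an oriented curve $C$. For a relatively compact region $F$ with interior angles $\theta_c$, Gauss–Bonnet gives
$$\operatorname{Area}(F)=\kappa(\partial F)+\sum_c\Bigl(\frac\pi2-\theta_c\Bigr)-2\pi e(F).$$
Corners at $x$ or $y$ count with $\theta_c=0$, as one sees by truncating along short horocycles.

Multiply by $w(F)$ and sum over $F$. At a crossing other than $x$ and $y$, the angles are $\theta,\pi-\theta,\theta,\pi-\theta$, and the four values of $w$ satisfy $w_1+w_3=w_2+w_4$. So the corner terms there cancel. The corners at $x$ and $y$ contribute $\frac\pi2(m_x+m_y)$. Hence
$$\int_Xw\,d\mathrm{Area}=\kappa(\partial w)+2\pi\delta(w).\tag{4}$$

Now fix a line $\ell$. Choose a smooth properly embedded curve $c\subset\mathbb H$ with the same ideal endpoints, geodesic near its ends, lying to the left of both $\ell$ and $\ell^*$. By Gauss–Bonnet, the ideal bigon between $\ell$ and $c$ has area $\kappa(\ell)-\kappa(c)$. The one between $\ell^*$ and $c$ has area $-\kappa(c)$. Subtracting,
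$$\int_{\mathbb H}(L_\ell-L_\ell^*)\,d\mathrm{Area}=\kappa(\ell).$$

The group $G$ acts simply transitively on the lifts of each arc. Integrating (2) over a fundamental domain therefore gives $\int_Xw^*=\int_Xw-\kappa(\partial w)$. Now use (4). ∎

Lemmas 4.3 and 4.4 prove that $\delta(w)\ge0$.

### 4.4. The case of equality

Assume $\delta(w)=0$. Then $W^*=0$ at all generic points.

Say that a geodesic $\gamma$ *carries* a line $\ell$ if $\ell^*=\gamma$, and let $\Gamma$ be the set of geodesics that carry a line. The jump of $W^*$ across $\gamma\in\Gamma$ vanishes, so
$$\sum_{\ell^*=\gamma}\varepsilon_\ell=0.\tag{5}$$

If $\gamma$ carries any $\alpha$-lines, their total weight is $p+1$, $-p$ or $1$, and it is nonzero. If it carries any $\beta$-lines, their total weight is $-(q+1)$, $q$ or $-1$, and it is nonzero. By (5), every $\gamma\in\Gamma$ carries lines of both kinds. Disjoint lines have unlinked endpoints, so the geodesics in $\Gamma$ are pairwise disjoint.

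By (2) and (5),
$$W=\sum_{\gamma\in\Gamma}W_\gamma,\qquad\text{where}\quad W_\gamma=\sum_{\ell^*=\gamma}\varepsilon_\ell L_\ell .\tag{6}$$

**Lemma 4.5.** *$W_\gamma\ge0$ for every $\gamma\in\Gamma$.*

*Proof.* Let $z$ be generic. If $\ell^*=\gamma$, let $H_\ell$ be the side containing $z$. Otherwise choose $H_\ell$ so that $\gamma\subset H_\ell^*$.

Two sides of the first kind share $z$. All other pairs meet by (3), since an open half plane containing $\gamma$ meets both sides of $\gamma$. A point of $\gamma$ lies in all but finitely many $H_\ell$. So Lemma 4.2 gives a generic point $z'\in\bigcap H_\ell$.

By construction $W_\gamma(z')=W_\gamma(z)$. For $\gamma'\ne\gamma$, the numbers $L_\ell(z')$ with $\ell^*=\gamma'$ are all equal, so $W_{\gamma'}(z')=0$ by (5). Hence $W_\gamma(z)=W(z')\ge0$. ∎

Fix a lift $\ell_0$ of $A$ and put $\gamma=\ell_0^*$. We determine $W_\gamma$ in three steps.

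**Step 1: the lifts of $A$ and $B$ are disjoint.** The $\alpha$-weight on $\gamma$ is positive, so $\gamma$ carries a lift $n_0$ of $B$. At a generic point to the right of $\ell_0$ and to the left of $n_0$ we would have $W_\gamma\le-(q+1)+q<0$. So no such point exists. By transversality $\ell_0$ and $n_0$ are disjoint, and $n_0$ lies to the left of $\ell_0$.

Near the common initial point of these lines, lift $\arg\zeta$ to a real coordinate $\theta$, normalized to vanish on $\ell_0$. The lifts of $\alpha\cap X$ and $\beta\cap X$ issuing from this ideal point are
$$\ell_k:\ \theta=k\pi,\qquad n_k:\ \theta=\eta+k\pi\qquad(k\in\mathbb Z).$$
The left side of each is the side of larger $\theta$, so $\eta>0$.

If $p>0$, the $\ell_k$ are alternately lifts of $A$ and $A'$. Their geodesics are weakly ordered by $k$, because the $\ell_k$ are disjoint. A parabolic element of $G$ shifts $k$ by $2$, and $\ell_k^*\ne\ell_{k+2}^*$. The same holds for the $n_k$ if $q>0$.

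**Step 2: $\gamma$ carries a lift of $A'$ if $p>0$, and a lift of $B'$ if $q>0$.** Suppose one of these statements fails. Then (5) forces $p=q>0$, and $\gamma$ carries only $\ell_0$ and $n_0$.

It follows that both sequences $(\ell_k^*)$ and $(n_k^*)$ are strictly ordered. They consist of the same geodesics, since every geodesic in $\Gamma$ carries lines of both kinds. As $\ell_0^*=n_0^*$, we get $\ell_1^*=n_1^*=:\gamma_1$. But then $W_{\gamma_1}=-pL_{\ell_1}+pL_{n_1}$ equals $-p$ for $\pi<\theta<\eta+\pi$. This contradicts Lemma 4.5.

**Step 3: these lifts are $\ell_1$ and $n_{-1}$.** By the ordering they are $\ell_{\pm1}$ and $n_{\pm1}$.

- If $p>0$ and $\gamma$ carries $\ell_{-1}$, then $W_\gamma=-p$ for $\theta$ slightly larger than $-\pi$.
- If $q>0$ and $\gamma$ carries $n_1$, then $W_\gamma=1-(q+1)=-q$ for $\theta$ slightly smaller than $\eta+\pi$.

Both contradict Lemma 4.5. We conclude that
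$$W_\gamma=(L_{\ell_0}-L_{n_0})+p\,(L_{\ell_0}-L_{\ell_1})+q\,(L_{n_{-1}}-L_{n_0}),\tag{7}$$
where terms with coefficient zero are omitted. Each bracket is the indicator function of the strip between two disjoint lines with the same endpoints.

By Step 2, $G$ acts simply transitively on $\Gamma$. So (6) says that $w$ is obtained by summing (7) over the fibres of $\mathrm{pr}$. We identify the three contributions.

The closed strip between $\ell_0$ and $n_0$, together with its two ideal points, is a closed disc. The map $\mathrm{pr}$ extends to it and is a branched bigon from $x$ to $y$.

Suppose $p>0$. The open strip between $\ell_0$ and $\ell_1$ contains no other $\alpha$-line, since such a line would also be carried by $\gamma$. So the strip is a component of $\mathbb H\setminus\mathrm{pr}^{-1}(\alpha)$. Its stabilizer preserves $\ell_0$ and is therefore trivial. Hence $\mathrm{pr}$ embeds the compactified strip as a closed disc with boundary $A\cup A'=\alpha$.

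The same argument applies to the third bracket if $q>0$. This proves Proposition 4.1. ∎

## 5. Proofs of Theorem A and Corollary B

**Claim.** *Every nonnegative trace $w$ has the form $w_0+(\text{a sum of disc domains})$, where $w_0$ is the domain of a branched bigon if $x\neq y$, and $w_0=0$ if $x=y$.*

*Case 1: $\Sigma\not\cong S^2$ and $x\ne y$.* This follows from Lemma 2.1 and Proposition 4.1.

*Case 2: $\Sigma\not\cong S^2$ and $x=y$.* Here $\partial w$ is a combination of the whole curves $\alpha$ and $\beta$.

If the boundary loops were noncontractible, (F3) and (F2) would give $m_x=0$. Then $w$ would vanish near $x$, forcing $\partial w=0$. This is a contradiction, so the loops are contractible.

Since $\pi_1(\Sigma)$ is torsion free, a curve with nonzero coefficient in $\partial w$ is a contractible circle. It therefore bounds a disc [E]. By the uniqueness in (F1), $w=p\,1_{D_\alpha}+q\,1_{D_\beta}$ for some integers $p,q$, where terms with coefficient zero are omitted. By transversality, both $p$ and $q$ occur as values of $w$ near $x$. So $p,q\ge0$.

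*Case 3: $\Sigma\cong S^2$.* Let $c=\min w$, and delete a point at which $w=c$. Then $w-c$ is a nonnegative domain in the plane, hence a trace by (F1). Case 1 or Case 2 applies to it. Moreover $c=c\,1_D+c\,1_{D'}$, where $D,D'$ are the two discs bounded by $\alpha$. This proves the claim.

**Proof of Theorem A.** In part 1 the conditions are clearly necessary. They are sufficient by the claim and Lemmas 3.2 and 3.1. For $x=y$ and $w=0$, use the constant strip.

On $S^2$, part 2 follows from (F1) and Lemma 2.1. On other surfaces, the inequality is Proposition 4.1, and traces give equality by Lemma 2.1. Conversely, if equality holds, then Proposition 4.1 and Lemmas 3.2 and 3.1 produce a holomorphic strip with domain $w$. So $w$ is a trace. ∎

**Proof of Corollary B.** The implications (i)$\Rightarrow$(ii)$\Leftrightarrow$(iii) are [dSRS, Theorem 6.7]. If (ii) holds, Theorem A gives a strip of index one with domain $w$, and (F4) gives (i).

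A combinatorial lune has $m_x=m_y=1$, so (iii) implies (iv) by Lemma 2.1. Conversely, assume (iv). Then $x\neq y$, because $m_x$ is even for a domain from $x$ to itself. By Theorem A(2), $w$ is a trace, and $\mu(w)=1$ by (F2). This is (ii). ∎

## 6. Proof of Theorem C

The hypothesis excludes $S^2$. Identify the universal cover of $(\Sigma,J)$ with $U$, where $U$ is $\mathbb C$ or the unit disc. Fix a lift $\tilde x$ of $x$. The lifts $\tilde\alpha,\tilde\beta$ through $\tilde x$ are properly embedded copies of $\mathbb R$.

The trace $w$ lifts to a trace $\tilde w$ from $\tilde x$ to some $\tilde y$. It is the winding number of the loop formed by the arcs of $\tilde\alpha$ and $\tilde\beta$ between these points, and it is the only trace from $\tilde x$ to $\tilde y$. Since $w\ne0$, we have $\tilde x\ne\tilde y$.

Lifting identifies $\mathcal M(w)$ with the space $\mathcal M$ of all holomorphic $(\tilde\alpha,\tilde\beta)$-strips from $\tilde x$ to $\tilde y$. By Theorem A and (F5), $\mathcal M$ is a nonempty $\mu$-manifold. We will embed it as a star-shaped open subset of the $\mu$-dimensional space
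$$\mathcal P=\{\text{real polynomials of degree at most }\mu-1\}.$$

### 6.1. The difference of two strips

Choose regular parametrizations $a:\mathbb R\to\tilde\alpha$ and $b:\mathbb R\to\tilde\beta$. For $v\in\mathcal M$ define $\tau_v:\partial\mathbb S\to\mathbb R$ by
$$v=a\circ\tau_v\ \text{ on }\mathbb R,\qquad v=b\circ\tau_v\ \text{ on }\mathbb R+i.$$

The quotient $(a(r)-a(r'))/(r-r')$ extends to a smooth nowhere vanishing function on $\mathbb R^2$. Let $\varphi_a(r,r')$ be a smooth choice of its argument, and define $\varphi_b$ in the same way. On the diagonal these are the tangent directions of the two curves.

Let $\lambda_-$ and $\lambda_+$ be the differences $\varphi_b-\varphi_a$ of the tangent directions at $\tilde x$ and at $\tilde y$. Choose the direction of $b$ and the branch of $\varphi_b$ so that $0<\lambda_-<\pi$. The definition of the index [dSRS, Definition 3.1] then reads $\pi\mu=\theta_y-\lambda_+$, where $\theta_y\in(0,\pi)$ is the angle from $T_{\tilde y}\tilde\alpha$ to $T_{\tilde y}\tilde\beta$. Thus
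$$\lambda_-/\pi<1,\qquad -\lambda_+/\pi<\mu.\tag{8}$$

For $u,v\in\mathcal M$, let $h_{uv}$ be the holomorphic function on $\mathbb S$ with $\operatorname{Re}h_{uv}(i/2)=0$ whose imaginary part is the bounded harmonic function with boundary values
$$\varphi_a(\tau_u,\tau_v)\ \text{ on }\mathbb R,\qquad\varphi_b(\tau_u,\tau_v)\ \text{ on }\mathbb R+i.$$

By (F5), these boundary values converge at both ends and have bounded derivatives of all orders. By Schauder estimates, the translates of $\operatorname{Im}h_{uv}$ are precompact in $C^1_{\rm loc}(\mathbb S)$. Any limit at either end is bounded and harmonic, with constant boundary values, so it is affine in $t$. Hence $h_{uv}'\to\lambda_\pm$, and uniformly in $t$,
$$\operatorname{Re}h_{uv}(s+it)=\lambda_\pm s+o(|s|)\qquad(s\to\pm\infty).\tag{9}$$

**Lemma 6.1.** *For $u,v\in\mathcal M$ there is a polynomial $P_{uv}\in\mathcal P$ such that*
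$$u(z)-v(z)=e^{h_{uv}(z)}\,P_{uv}(e^{\pi z}).$$
*It depends continuously on $(u,v)$. For $z\in\partial\mathbb S$, the numbers $P_{uv}(e^{\pi z})$ and $\tau_u(z)-\tau_v(z)$ have the same sign.*

*Proof.* On $\partial\mathbb S$, the function $e^{-h_{uv}}(u-v)$ is a positive multiple of $\tau_u-\tau_v$. In particular it is real there. By reflection it extends to a holomorphic function of $\zeta=e^{\pi z}\in\mathbb C^*$ with real Laurent coefficients.

Since $u-v$ is bounded, (9) bounds this function by $|\zeta|^{-\lambda_-/\pi+o(1)}$ at $0$ and by $|\zeta|^{-\lambda_+/\pi+o(1)}$ at $\infty$. By (8) it is a polynomial of degree less than $\mu$.

If $u$ and $v$ converge uniformly, so does $\operatorname{Im}h_{uv}$, by the maximum principle. Then $h_{uv}$ converges locally uniformly in the interior, and so the coefficients of $P_{uv}$ converge. ∎

**Lemma 6.2.** *Let $v_0,v_1,v_2\in\mathcal M$ and $0\ne P\in\mathcal P$. If $P_{v_1v_0}$ and $P_{v_2v_0}$ are real multiples of $P$, then so is $P_{v_2v_1}$.*

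*Proof.* Write $P_{v_jv_0}=c_jP$. From $v_2-v_1=(v_2-v_0)-(v_1-v_0)$ we get
$$\frac{P_{v_2v_1}}{P}(e^{\pi z})=c_2\,e^{h_{v_2v_0}(z)-h_{v_2v_1}(z)}-c_1\,e^{h_{v_1v_0}(z)-h_{v_2v_1}(z)}.$$
The right side is continuous on $\mathbb S$. So the real rational function $P_{v_2v_1}/P$ has no pole in $\mathbb C^*$. By (9), the right side is bounded by $e^{o(|s|)}$, so there is no pole at $0$ or $\infty$ either. The function is therefore constant. ∎

### 6.2. Compactness

**Lemma 6.3.** *Let $v_0,v_2\in\mathcal M$. The set $\mathcal K$ of all $v\in\mathcal M$ for which $\tau_v$ lies weakly between $\tau_{v_0}$ and $\tau_{v_2}$ at every point of $\partial\mathbb S$ is compact.*

*Proof.* The boundary values of the maps in $\mathcal K$ lie in a fixed compact subset of $U$. By the maximum principle, their images lie in its convex hull, which is compact in $U$. We check equicontinuity on $\widehat{\mathbb S}$. In the interior it follows from Cauchy's estimates.

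*At the ends.* On $\partial\mathbb S$, the functions $|v-\tilde x|$ are bounded by a single bounded continuous function that tends to $0$ at $-\infty$. Its harmonic extension bounds them on $\mathbb S$. This gives equicontinuity at $-\infty$, and $+\infty$ is treated in the same way.

*At a boundary point,* say $z_0\in\mathbb R$. Every $v\in\mathcal M$ has the same Dirichlet integral $E=\int|v'|^2=\int_U\tilde w$. Let $0<\rho<1$. By Cauchy–Schwarz in polar coordinates, there is a radius $r\in(\rho,\sqrt\rho)$ such that the semicircle of radius $r$ about $z_0$ has image of length at most $(2\pi E/\log(1/\rho))^{1/2}$.

This image, together with the arc of $\tilde\alpha$ joining its endpoints, lies in a closed round disc $\Delta$. The radius of $\Delta$ tends to $0$ with $\rho$, uniformly in $v\in\mathcal K$. The image of the diameter is homotopic to that arc within $\tilde\alpha\cong\mathbb R$. By the argument principle, $v$ maps the half disc into $\Delta\cup\tilde\alpha$. Since $v$ is open in the interior, it maps the half disc into $\Delta$. This is equicontinuity at $z_0$.

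By Arzelà–Ascoli, every sequence in $\mathcal K$ has a uniformly convergent subsequence. The limit is holomorphic in the interior, has finite Dirichlet integral, and satisfies the boundary conditions. By (F6) it belongs to $\mathcal M$, and hence to $\mathcal K$. ∎

### 6.3. A star-shaped chart

Fix $v_0\in\mathcal M$ and a norm on $\mathcal P$. Define
$$N(v)=\int_{\mathbb R}|\tau_v(s)-\tau_{v_0}(s)|\,e^{-|s|}\,ds,\qquad
\Phi(v)=N(v)\,\frac{P_{vv_0}}{\|P_{vv_0}\|},\qquad\Phi(v_0)=0.$$
By Lemma 6.1, $N(v)>0$ for $v\ne v_0$, and $\Phi:\mathcal M\to\mathcal P$ is continuous.

Suppose that $\Phi(v_j)=r_jP$ for $j=1,2$, with $\|P\|=1$ and $r_j\ge0$. By Lemma 6.2, $P_{v_2v_1}=cP$ for some real $c$.

If $c>0$, then on $\partial\mathbb S$ both $\tau_{v_1}-\tau_{v_0}$ and $\tau_{v_2}-\tau_{v_1}$ have weakly the sign of $P(e^{\pi z})$. The second function has only finitely many zeros. So $\tau_{v_1}$ lies between $\tau_{v_0}$ and $\tau_{v_2}$, and $r_1<r_2$. If $c<0$, the same holds with the indices exchanged. If $c=0$, then $v_1=v_2$. We obtain two conclusions:

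(a) $\Phi$ is injective.

(b) If $r_1\le r_2$, then $v_1$ lies in the set $\mathcal K$ of Lemma 6.3.

Since $\mathcal M$ and $\mathcal P$ are both $\mu$-manifolds, (a) and invariance of domain show that $\Phi$ is a homeomorphism onto an open set.

Given $v_2\in\mathcal M$, let $I$ be the segment from $0$ to $\Phi(v_2)$. The set $I\cap\Phi(\mathcal M)$ is nonempty and open in $I$. By (b) it equals $I\cap\Phi(\mathcal K)$, which is compact. So it is all of $I$.

Thus $\Phi(\mathcal M)$ is open and star-shaped about $0$. It is classical that an open star-shaped subset of $\mathbb R^n$ is homeomorphic to $\mathbb R^n$. Hence $\mathcal M\cong\mathbb R^\mu$.

### 6.4. The quotient by translation

The function $\tilde w$ is nonnegative, because $\mathcal M\neq\emptyset$. It is nonzero, has compact support, and jumps by at most $1$ across each edge. So there is a point $o$, lying on exactly one of $\tilde\alpha$ and $\tilde\beta$, such that $\tilde w=0$ on one side of $o$ and $\tilde w=1$ on the other. Say $o\in\tilde\alpha$.

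We claim that every $v\in\mathcal M$ has exactly one preimage of $o$, and that it lies on $\mathbb R$. There is a preimage, because $v(\widehat{\mathbb S})$ is closed and contains the side where $\tilde w=1$. There is none in the interior, by the open mapping theorem, and none on $\mathbb R+i$. There are finitely many on $\mathbb R$, because $v$ has finitely many critical points.

Choose disjoint small closed half discs about the preimages. Near $o$, the number of preimages of a point in each half disc is constant on each side of $\tilde\alpha$, and it is positive on at least one side. The sum of all these numbers is at most $0+1$. So there is only one half disc, which proves the claim.

The unique preimage depends continuously on $v$, by uniform convergence on the compact set $\widehat{\mathbb S}$. Therefore
$$\mathcal M/\mathbb R\cong\mathcal M_0:=\{v\in\mathcal M: v(0)=o\}.$$
Take the base point $v_0$ of Section 6.3 in $\mathcal M_0$. By Lemma 6.1, $v\in\mathcal M_0$ if and only if $P_{vv_0}(1)=0$. So $\Phi$ identifies $\mathcal M_0$ with an open star-shaped subset of the hyperplane $\{P\in\mathcal P:P(1)=0\}$. Hence $\mathcal M/\mathbb R\cong\mathbb R^{\mu-1}$.

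If $o\in\tilde\beta$, use the conditions $v(i)=o$ and $P(-1)=0$ instead. This proves Theorem C. ∎

## 7. Theorem C fails on the sphere

Let $\Sigma=\mathbb C\cup\{\infty\}$, let $\alpha$ and $\beta$ be the closures of the real and imaginary axes, and let $x=0$, $y=\infty$. By reflection, the holomorphic strips are the maps $e^{\pi z/2}R(e^{\pi z})$, where $R$ is a real rational function with $R(0)\ne\infty$ and $R(\infty)\ne0$. Counting zeros gives $m_x=1+2\deg R$, so the domain determines $\deg R$.

The degree two functions
$$R_\phi(\zeta)=1+\frac{\cos\phi+\zeta\sin\phi}{1+\zeta^2},\qquad\phi\in\mathbb R/2\pi\mathbb Z,$$
form a loop in a single moduli space $\mathcal M(w)$.

For any element of this space write $R=f/g$ in lowest terms, with $g(0)=1$, and put $f'g-fg'=c_0+c_1\zeta+c_2\zeta^2$. The coefficients $c_j$ are continuous on $\mathcal M(w)$. The discriminant $c_1^2-4c_0c_2$ never vanishes, because a map of degree two has two distinct critical points.

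Along the loop, $(c_0,c_1,c_2)=(\sin\phi,-2\cos\phi,-\sin\phi)$. So the discriminant is positive on the component containing the loop, and $(c_0-c_2,c_1)$ does not vanish there. This vector winds once about the origin along the loop. Hence $\mathcal M(w)$ is not simply connected.
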